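\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[round]{natbib}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{E}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\kkk}{\mathbf{k}}
\newcommand{\fH}{\mathbf{H}}
\newcommand{\kM}{\mathfrak{M}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of adaptivity in regression\\ with a Brownian covariate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This paper concerns the regression of a real outcome on a Brownian path. We give a short proof of the oracle inequality of \citet{BK} for the $\mathbb{L}^p$ prediction risk, $p\ge2$, and of the resulting adaptive rates. The original proof relies on a double truncation and on Talagrand's inequality. We replace both by the concavity of the square root and one elementary martingale bound. The argument needs only $2p$ moments of the noise and no lower bound on the smoothness. With a smaller majorant, it also removes the logarithmic loss in the rate. We make explicit a bound on the intercept that the original statement needs, and show that centering the responses dispenses with it.
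\end{abstract}

\section{Introduction}

Nonparametric regression on a functional covariate is difficult because small balls in a function space have very small probability. Local averaging methods then typically converge at logarithmic rates \citep[see][]{FV,CR}. Faster rates become possible when the law of the covariate is known. We consider the model
\[
  Y=m(W)+\varepsilon,
\]
where $W$ is a standard Brownian motion on $[0,1]$ and $\varepsilon$ is a centered noise independent of $W$.

For a Poisson covariate, \citet{CT} and \citet{CKM} proposed to estimate the terms of the chaos expansion of the regression function one by one. \citet{BK} developed this approach for the Brownian covariate. They estimate the function that defines the chaos of order $\ell$ by a kernel method, and select the bandwidth $h$ by the rule of \citet{GL}. Their main result is an oracle inequality for this procedure, together with the adaptive rate that follows from it (their Theorems~3 and~4). This is the result that we prove again. Their Theorems~1 and~2, on deterministic bandwidths and the minimax lower bound, are neither used nor revisited here.

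The difficulty is to show that the stochastic error, whose norm has order $(nh^\ell)^{-1/2}$, exceeds its majorant by no more than order $n^{-1/2}$. To our knowledge, the only proof available in this model is the original one. It treats the noise and each chaos of the response separately. It then truncates both factors of every summand, bounds three remainders, applies the version of Talagrand's inequality due to \citet{Bousquet}, and integrates the tail bound. One could instead quote the moment inequality of \citet[Proposition~3.1]{GLZ}, in the spirit of \citet{Baraud}, but that inequality is itself deduced from Talagrand's. The classical martingale bounds for a norm \citep[Theorem~5.1]{Pinelis} do not suffice, since they involve the total variance and give fluctuations of order $(nh^\ell)^{-1/2}$.

We proceed directly. If $S_i$ are the partial sums of independent centered vectors and $r>0$ is suitably chosen, the concavity of the square root bounds each increment of $(r^2+\|S_i\|^2)^{1/2}$ by a constant plus a real martingale difference. In our model the constants add up to the size of the majorant, while the martingale differences are bounded in $\mathbb{L}^p$ uniformly in $h$. This is the whole concentration argument. Apart from the inequalities of H\"older, Jensen and Young, the only results that we quote are It\^o's isometry and hypercontractivity, both of which the original proof also uses.

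The ingredients have precedents. The idea of dominating a norm, path by path, by a real martingale is taken from \citet{RS}, who derive such bounds from gradient descent; see also \citet{Cutkosky}. Our Lemma~\ref{lem:norm} is a variant of their argument. Lemma~\ref{lem:mart} is an inequality of \citet{Rio}, which we prove by the computation in \citet[Propositions~2.1 and~2.5]{Pinelis}. The gain from bounding the variance in each direction, instead of the total variance, is familiar in density estimation \citep{GL,LM}. The deterministic study of the selection rule and of the bias is standard. Our contribution is to combine these ideas into an elementary proof for the Brownian model, which also yields stronger conclusions.

Sections~\ref{sec:frame} and~\ref{sec:est} recall the model and the procedure. The results are stated in Section~\ref{sec:res} and proved in Section~\ref{sec:proofs}.

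\section{Statistical framework}\label{sec:frame}

Let $\Delta_\ell=[0,1]^\ell$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of the Hilbert space at hand, usually $\mathbf{L}^2(\Delta_\ell)$. For a real or Hilbert-valued random variable $Z$ we put $\|Z\|_q=(\e\|Z\|^q)^{1/q}$. We also put $\mu_q=\|\varepsilon\|_q$.

\subsection{Model}

Fix a known integer $L\ge1$ and a number $M>0$. Throughout, we assume that
\begin{equation}\label{eq:model}
  m(W)=a+\sum_{\ell=1}^L\frac1{\ell!}I_\ell(f_\ell)(W)
  \qquad\text{with}\qquad \|f_\ell\|^2\le M^2\ell!,
\end{equation}
where $a\in\R$, each $f_\ell\in\mathbf{L}^2(\Delta_\ell)$ is symmetric, and $I_\ell$ is the multiple Wiener--It\^o integral of order $\ell$. For $x>0$, let $\lfloor x\rfloor$ be the largest integer strictly smaller than $x$.

\begin{definition}
Let $s,\Lambda\in(0,\infty)^L$. The class $\kM(s,\Lambda,L,M)$ consists of the mappings \eqref{eq:model} such that each $f_\ell$ has partial derivatives up to order $\lfloor s_\ell\rfloor$ and
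\[
  \sum_{|\alpha|=\lfloor s_\ell\rfloor}|D^\alpha f_\ell(x)-D^\alpha f_\ell(y)|
  \le\Lambda_\ell|x-y|^{s_\ell-\lfloor s_\ell\rfloor},\qquad x,y\in\Delta_\ell.
\]
For $A\ge0$, the subclass on which $|a|\le A$ is denoted by $\kM_A(s,\Lambda,L,M)$.
\end{definition}

\subsection{Risk and adaptation}

We observe $n$ independent copies $(Y_i,W_i)$ of $(Y,W)$, which are also independent of $(Y,W)$. For $p\ge2$, the risk of an estimator $\tilde m$ and its maximal risk over a class $\kM$ are
\[
  R_p(\tilde m,m)=\|\tilde m(W)-m(W)\|_p
  \qquad\text{and}\qquad
  R_p(\tilde m,\kM)=\sup_{m\in\kM}R_p(\tilde m,m).
\]
Two numbers $0\le s_*<s^*$ are fixed. An adaptive procedure may use them, but it may use neither $s\in(s_*,s^*)^L$ nor $\Lambda$.

\section{Estimator construction}\label{sec:est}

The construction below is that of \citet{BK}. We only allow more freedom in the choice of the majorant and of $s_*$.

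\subsection{Two properties of the chaos}

The map $I_\ell$ is linear, $I_\ell(g)(W)$ is centered, and it depends only on the symmetrization of $g\in\mathbf{L}^2(\Delta_\ell)$. If $f\in\mathbf{L}^2(\Delta_k)$ is symmetric, It\^o's isometry states that
\begin{equation}\label{eq:ito}
  \e\big(I_\ell(g)(W)\,I_k(f)(W)\big)=
  \begin{cases}\ell!\,\langle g,f\rangle&\text{if }k=\ell,\\0&\text{otherwise.}\end{cases}
\end{equation}
Combined with hypercontractivity, it gives
\begin{equation}\label{eq:hyper}
  \|I_\ell(g)(W)\|_q\le(q-1)^{\ell/2}\sqrt{\ell!}\,\|g\|,\qquad q\ge2.
\end{equation}
Both facts can be found in \citet[Chapter~2]{NP}.

\subsection{Kernel estimators}

Let $\kkk$ be a square integrable function that vanishes outside $[0,1]$, with $\int\kkk=1$ and $\int x^j\kkk(x)\,\D x=0$ for $1\le j\le\lfloor s^*\rfloor$. Let $\varsigma$ equal $1$ on $(1/2,1)$ and $-1$ elsewhere. The boundary kernel of \citet{BEK} is
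\[
  K_h^{(\ell)}(t,u)=h^{-\ell}\prod_{j=1}^\ell\kkk\Big(\varsigma(t_j)\frac{t_j-u_j}{h}\Big),
  \qquad t,u\in\Delta_\ell.
\]
The function $f_\ell$ is estimated by
\begin{equation}\label{eq:fhat}
  \hat f_h^{(\ell)}(t)=\frac1n\sum_{i=1}^nY_i\,I_\ell\big(K_h^{(\ell)}(t,\cdot)\big)(W_i).
\end{equation}
By \eqref{eq:ito}, the mean of this estimator is $f_{\ell,h}(t)=\langle K_h^{(\ell)}(t,\cdot),f_\ell\rangle$.

\subsection{Selection procedure}

The bandwidth is chosen in the grid
\[
  \fH_\ell=\{e^{-k}:k=1,2,\dots\}\cap\big[n^{-1/(2s_*+\ell)},(\log n)^{-1}\big].
\]
We take $n$ large enough for these grids to be nonempty, so that
\begin{equation}\label{eq:grid}
  1\le\#\fH_\ell\le\log n
  \qquad\text{and}\qquad
  nh^\ell\ge1\quad\text{for }h\in\fH_\ell.
\end{equation}
Given a positive majorant $M(\ell,h)$, put
\[
  B(\ell,h)=\max_{h'\in\fH_\ell}
  \Big\{\|\hat f^{(\ell)}_{h'}-\hat f^{(\ell)}_{h\vee h'}\|-M(\ell,h')-M(\ell,h\vee h')\Big\}_+.
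\]
Let $\hat h_\ell$ minimize $B(\ell,h)+M(\ell,h)$ over $\fH_\ell$. With $\bar Y_n=n^{-1}\sum_iY_i$, the final estimator is
\[
  \hat m(W)=\bar Y_n+\sum_{\ell=1}^L\frac1{\ell!}I_\ell\big(\hat f^{(\ell)}_{\hat h_\ell}\big)(W).
\]

We treat two majorants together. The first is
\begin{equation}\label{eq:M1}
  M(\ell,h)=\frac{\nu_\ell\big(1+4\sqrt{\log(h^{-\ell})}\big)}{\sqrt{nh^\ell}},
  \qquad\text{with any constant }\nu_\ell>0.
\end{equation}
The original procedure uses \eqref{eq:M1} with a particular $\nu_\ell$ and with $s_*>0$. The second is
\begin{equation}\label{eq:M2}
  M(\ell,h)=\frac{\nu_\ell}{\sqrt{nh^\ell}},
  \qquad\text{with any constant }\nu_\ell\ge\tfrac32b_\ell(2).
\end{equation}
Here, for $q\ge2$ and an upper bound $A$ on $|a|$, we write
\[
  y(q)=A+\mu_q+M\sum_{k=1}^L(2q-1)^{k/2},
  \qquad
  c_\ell(q)=(2q-1)^{\ell/2}\sqrt{\ell!}\,(2\|\kkk\|)^\ell,
\]
and $b_\ell(q)=2y(q)c_\ell(q)$. Neither procedure depends on $p$.

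\section{Main results}\label{sec:res}

\subsection{Oracle inequality and adaptive rates}

The bias enters the oracle inequality through
\[
  \beta(\ell,h)=\max_{h'\in\fH_\ell,\ h'\le h}\|f_{\ell,h'}-f_\ell\|.
\]

\begin{theorem}\label{thm:oracle}
Let $p\ge2$. Assume \eqref{eq:model}, $|a|\le A$ and $\mu_{2p}<\infty$. With either majorant,
\[
  R_p(\hat m,m)\le5e^{(p-1)/2}\sum_{\ell=1}^L\min_{h\in\fH_\ell}\big[\beta(\ell,h)+M(\ell,h)\big]
  +\Upsilon\,\frac{(\log n)^{1/p}}{\sqrt n},
\]
where $\Upsilon$ depends only on $p$, $L$, $M$, $A$, $\mu_{2p}$, $\|\kkk\|$ and $\nu_1,\dots,\nu_L$.
\end{theorem}

Balancing the two terms in the brackets gives the adaptive rates.

\begin{theorem}\label{thm:rate}
Let $p\ge2$ and assume $\mu_{2p}<\infty$. Put $\lambda_n=\log n$ for the majorant \eqref{eq:M1} and $\lambda_n=1$ for the majorant \eqref{eq:M2}, and let
\[
  \phi_n(s)=\max_{1\le\ell\le L}\Big(\frac{\lambda_n}{n}\Big)^{s_\ell/(2s_\ell+\ell)}.
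\]
For all $s\in(s_*,s^*)^L$ and $\Lambda\in(0,\infty)^L$,
\[
  \limsup_{n\to\infty}\phi_n(s)^{-1}R_p\big(\hat m,\kM_A(s,\Lambda,L,M)\big)\le\kappa,
\]
where $\kappa$ depends only on $\Lambda$, $s^*$ and the quantities that determine $\Upsilon$.
\end{theorem}

Since $(\log n)^{1/p}\le(\log n)^{1/2}$, the majorant \eqref{eq:M1} gives Theorems~3 and~4 of \citet{BK}, for their own estimator and with the dependence on $a$ made explicit (see Section~\ref{sec:intercept}). They assume that $\varepsilon$ has moments of every order and that $s_*>0$; neither condition is needed here. The majorant \eqref{eq:M2} attains adaptively, with no logarithm, the power of $n$ in their Theorem~2.

\begin{remark}
The original proof bounds $R_p$ by second moments of $\|\hat f^{(\ell)}_{\hat h_\ell}-f_\ell\|$. As this function is random, \eqref{eq:hyper} applies only conditionally on the sample, and it leaves a moment of order $p$. We bound that moment.
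\end{remark}

\subsection{The intercept}\label{sec:intercept}

The original statements display no condition on $a$. Their proof, however, applies the moment bound for the $k$-th chaos to $k=0$ as well, which amounts to taking $A=M$. Some such condition is necessary for the original estimator, and centering removes it.

\begin{proposition}\label{prop:a}
\emph{(i)} Fix $n$ and the majorant. For the constant mapping $m\equiv a$, the risk $R_p(\hat m,m)$ tends to infinity with $|a|$.

\emph{(ii)} Replace $Y_i$ by $Y_i-\bar Y_n$ in \eqref{eq:fhat}, and set $A=0$ in all constants. Then Theorem~\ref{thm:oracle} holds for every $a\in\R$, and Theorem~\ref{thm:rate} holds over the whole class $\kM(s,\Lambda,L,M)$.
\end{proposition}

\section{Proofs}\label{sec:proofs}

The letter $C$ denotes constants that depend only on the quantities listed in Theorem~\ref{thm:oracle}. When $\ell$ is fixed, we write $\xi_h(t)=I_\ell(K_h^{(\ell)}(t,\cdot))(W)$, and $\xi_{i,h}$ for the same random function built from $W_i$. We use three lemmas, which are proved at the end of the section.

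\begin{lemma}\label{lem:mart}
Let $p\ge2$. Real martingale differences $D_1,\dots,D_n$ in $\mathbb{L}^p$ satisfy
\[
  \Big\|\sum_{i=1}^nD_i\Big\|_p^2\le(p-1)\sum_{i=1}^n\|D_i\|_p^2.
\]
\end{lemma}

\begin{lemma}\label{lem:norm}
Let $p\ge2$, and let $\bar X_n$ be the average of $n$ independent copies of a centered random element $X$ of a separable Hilbert space, with $\|X\|_{2p}<\infty$. Put $w=\sup_{\|g\|\le1}\|\langle g,X\rangle\|_p$. If $\tau>0$ and $n\tau^2\ge\e\|X\|^2$, then
\[
  \Big\|\big\{\|\bar X_n\|-\tfrac32\tau\big\}_+\Big\|_p
  \le\sqrt{\frac{p-1}{n}}\,\bigg(w+\frac{\|X\|_{2p}^2}{n\tau}\bigg).
\]
\end{lemma}

\begin{lemma}\label{lem:mom}
Let $q\ge2$, $\mu_q<\infty$ and $|a|\le A$. The centered random function $X=Y\xi_h-f_{\ell,h}$ satisfies
\[
  \|X\|_q\le b_\ell(q)\,h^{-\ell/2}
  \qquad\text{and}\qquad
  \sup_{\|g\|\le1}\|\langle g,X\rangle\|_q\le b_\ell(q).
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:oracle}}

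\paragraph{Reduction to the functions $f_\ell$.}
Apply \eqref{eq:hyper} conditionally on the sample, then integrate the $p$-th power. Since $(p-1)^\ell/\ell!\le e^{p-1}$, we get
\begin{equation}\label{eq:risk}
  R_p(\hat m,m)\le\|\bar Y_n-a\|_p+e^{(p-1)/2}\sum_{\ell=1}^L\big\|\hat f^{(\ell)}_{\hat h_\ell}-f_\ell\big\|_p.
\end{equation}
We have $\|Y-a\|_p\le C$ by \eqref{eq:model} and \eqref{eq:hyper}, so Lemma~\ref{lem:mart} bounds the first term by $Cn^{-1/2}$. We now fix $\ell$ and omit it from $\hat f$, $\hat h$, $B$, $M$ and $\beta$.

\paragraph{Study of the selection rule.}
Let $h\in\fH_\ell$ and put
\[
  \zeta=\max_{h'\in\fH_\ell}\big\{\|\hat f_{h'}-f_{\ell,h'}\|-M(h')\big\}_+.
\]
For $h'\le h$ in the grid,
\begin{equation}\label{eq:single}
  \|\hat f_{h'}-f_\ell\|\le\beta(h)+M(h')+\zeta.
\end{equation}
Only these $h'$ contribute to $B(h)$, so $B(h)\le2\beta(h)+2\zeta$. The definitions of $B$ and of $\hat h$ give in turn
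\[
  \|\hat f_{\hat h}-\hat f_h\|\le B(h\vee\hat h)+M(h)+M(\hat h)\le2B(h)+2M(h).
\]
Adding \eqref{eq:single} with $h'=h$, we obtain
\begin{equation}\label{eq:GL}
  \|\hat f_{\hat h}-f_\ell\|\le5\beta(h)+3M(h)+5\zeta.
\end{equation}

\paragraph{Control of $\zeta$.}
Let $h\in\fH_\ell$. We use Lemma~\ref{lem:norm} with $X=Y\xi_h-f_{\ell,h}$ and $\tau=b_\ell(2)(nh^\ell)^{-1/2}$. By Lemma~\ref{lem:mom} and \eqref{eq:grid},
\[
  \e\|X\|^2\le n\tau^2,\qquad w\le b_\ell(p),\qquad
  \frac{\|X\|_{2p}^2}{n\tau}\le\frac{b_\ell(2p)^2}{b_\ell(2)\sqrt{nh^\ell}}\le C.
\]
Therefore
\begin{equation}\label{eq:excess}
  \Big\|\big\{\|\hat f_h-f_{\ell,h}\|-\tfrac32\tau\big\}_+\Big\|_p\le Cn^{-1/2}.
\end{equation}
Moreover $\frac32\tau\le M(h)+Cn^{-1/2}$. This is immediate for \eqref{eq:M2}. For \eqref{eq:M1}, the inequality $\frac32\tau>M(h)$ forces $4\nu_\ell\sqrt{\log(h^{-\ell})}\le\frac32b_\ell(2)$, hence $h^{-\ell}\le C$ and $\tau\le Cn^{-1/2}$.

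We may thus replace $\frac32\tau$ by $M(h)$ in \eqref{eq:excess}. Summing the $p$-th powers over the at most $\log n$ bandwidths gives $\|\zeta\|_p\le C(\log n)^{1/p}n^{-1/2}$. With \eqref{eq:risk} and \eqref{eq:GL}, this proves the theorem.

\subsection{Proof of Theorem~\ref{thm:rate}}

\paragraph{Study of the bias.}
Let $h\in\fH_\ell$ and $t\in(0,1)^\ell$. For $x\in\Delta_\ell$ put $z(x)=(-h\varsigma(t_j)x_j)_{j\le\ell}$. Since $h<1/2$, the point $t+z(x)$ lies in $\Delta_\ell$, and
\[
  f_{\ell,h}(t)=\int_{\Delta_\ell}f_\ell\big(t+z(x)\big)\prod_{j=1}^\ell\kkk(x_j)\,\D x.
\]
Expand $f_\ell$ at $t$ to order $\lfloor s_\ell\rfloor$. By the moment conditions on $\kkk$, the Taylor polynomial contributes $f_\ell(t)$. By the H\"older condition, the remainder is at most $\Lambda_\ell|z(x)|^{s_\ell}\le\Lambda_\ell(h\sqrt\ell)^{s_\ell}$ in absolute value. As $\int|\kkk|\le\|\kkk\|$, it follows that
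\[
  \beta(\ell,h)\le\|\kkk\|^\ell\,\ell^{s^*/2}\Lambda_\ell\,h^{s_\ell}.
\]

\paragraph{Choice of the bandwidth.}
Let $\eta=(\lambda_n/n)^{1/(2s_\ell+\ell)}$ and take $h=e^{-k}$ in $[\eta,e\eta)$. We have $\eta\ge n^{-1/(2s_*+\ell)}$ and $\eta\log n\to0$, so $h\in\fH_\ell$ for large $n$. Since $h^{-\ell}\le n$,
\[
  M(\ell,h)\le5\nu_\ell\Big(\frac{\lambda_n}{n\eta^\ell}\Big)^{1/2}=5\nu_\ell\,\eta^{s_\ell}.
\]
Also $h^{s_\ell}\le e^{s^*}\eta^{s_\ell}$ and $\eta^{s_\ell}\le\phi_n(s)$. The result now follows from Theorem~\ref{thm:oracle}, whose last term is $o(\phi_n(s))$ because $s_\ell/(2s_\ell+\ell)<1/2$.

\subsection{Proof of Proposition~\ref{prop:a}}

Write $\bar\xi_h=n^{-1}\sum_i\xi_{i,h}$.

(i) Take $\ell=1$. By \eqref{eq:ito},
\[
  R_p(\hat m,m)^2\ge\e\big\|\hat f^{(1)}_{\hat h_1}\big\|^2
  \ge\e\min_{h\in\fH_1}\Big\|a\bar\xi_h+\frac1n\sum_{i=1}^n\varepsilon_i\xi_{i,h}\Big\|^2.
\]
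Each $\bar\xi_h$ is Gaussian with nonzero covariance, hence almost surely nonzero. The minimum therefore tends to infinity almost surely as $|a|\to\infty$, and Fatou's lemma concludes.

(ii) The error of the centered procedure does not depend on $a$, so we may take $a=0$. The bounds \eqref{eq:risk} and \eqref{eq:GL} do not use the form of $\hat f_h$, and remain valid. Centering subtracts $\bar Y_n\bar\xi_h$ from $\hat f_h$. By H\"older's and Jensen's inequalities, Lemma~\ref{lem:mart} and \eqref{eq:hyper},
\[
  \|\bar Y_n\bar\xi_h\|_p\le\|\bar Y_n\|_{2p}\,\sup_t\|\bar\xi_h(t)\|_{2p}
  \le Cn^{-1/2}(nh^\ell)^{-1/2}\le Cn^{-1/2}.
\]
So \eqref{eq:excess} also holds for the centered estimator, and the rest of both proofs is unchanged.

\subsection{Proof of Lemma~\ref{lem:mart}}

By induction, it suffices to show that $\|U+D\|_p^2\le\|U\|_p^2+(p-1)\|D\|_p^2$ whenever $\e(D\mid U)=0$. We may assume $\|U\|_p>0$. The function $\psi(x)=\e|U+xD|^p$ is convex and twice continuously differentiable, with $\psi'(0)=0$. Hence $\psi\ge\psi(0)>0$. By H\"older's inequality,
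\[
  \psi''(x)=p(p-1)\,\e\big(|U+xD|^{p-2}D^2\big)\le p(p-1)\,\psi(x)^{1-2/p}\|D\|_p^2.
\]
Since $2/p\le1$, we get $(\psi^{2/p})''\le\frac2p\psi^{2/p-1}\psi''\le2(p-1)\|D\|_p^2$. Taylor's formula for $\psi^{2/p}$ on $[0,1]$ gives the claim.

\subsection{Proof of Lemma~\ref{lem:norm}}

Let $S_i=X_1+\dots+X_i$, with $S_0=0$, and put
\[
  \rho_i=\big(n^2\tau^2+\|S_i\|^2\big)^{1/2},\qquad u_i=S_{i-1}/\rho_{i-1}.
\]
The concavity of the square root and the bound $\rho_{i-1}\ge n\tau$ give
\[
  \rho_i-\rho_{i-1}\le\frac{\rho_i^2-\rho_{i-1}^2}{2\rho_{i-1}}
  \le\langle u_i,X_i\rangle+\frac{\|X_i\|^2}{2n\tau}\le D_i+\frac\tau2,
\]
where
\[
  D_i=\langle u_i,X_i\rangle+\frac{\|X_i\|^2-\e\|X\|^2}{2n\tau}.
\]
Summing over $i$, with $\rho_0=n\tau$, we find
\[
  \|S_n\|\le\rho_n\le\tfrac32n\tau+\sum_{i=1}^nD_i.
\]
The vector $u_i$ lies in the unit ball and depends only on $X_1,\dots,X_{i-1}$. Conditioning on these variables shows that the $D_i$ are martingale differences and that $\|D_i\|_p\le w+\|X\|_{2p}^2/(n\tau)$. It remains to apply Lemma~\ref{lem:mart} and divide by $n$.

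\subsection{Proof of Lemma~\ref{lem:mom}}

We have $\|K_h^{(\ell)}(t,\cdot)\|\le\|\kkk\|^\ell h^{-\ell/2}$. Jensen's inequality on $\Delta_\ell$ and \eqref{eq:hyper} then give
\[
  \|\xi_h\|_{2q}\le\sup_t\|\xi_h(t)\|_{2q}\le c_\ell(q)\,h^{-\ell/2}.
\]

Next let $\|g\|\le1$. Since $I_\ell$ is linear and bounded, $\langle g,\xi_h\rangle=I_\ell(g_h)(W)$ with $g_h=\int g(t)K_h^{(\ell)}(t,\cdot)\,\D t$. The kernel satisfies
\[
  |K_h^{(\ell)}(t,u)|\le h^{-\ell}\prod_{j=1}^\ell\big|\kkk\big(|t_j-u_j|/h\big)\big|.
\]
The right-hand side is a function of $t-u$ whose integral over $\R^\ell$ is at most $(2\|\kkk\|)^\ell$. Young's convolution inequality yields $\|g_h\|\le(2\|\kkk\|)^\ell$, and so $\|\langle g,\xi_h\rangle\|_{2q}\le c_\ell(q)$ by \eqref{eq:hyper}.

Finally let $V$ be either $\xi_h$ or $\langle g,\xi_h\rangle$. It is independent of $\varepsilon$, so H\"older's inequality, \eqref{eq:model} and \eqref{eq:hyper} give
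\[
  \|YV\|_q\le\|m(W)\|_{2q}\|V\|_{2q}+\mu_q\|V\|_q\le y(q)\|V\|_{2q}.
\]
Subtracting the mean of $YV$ at most doubles this bound, which proves both assertions.

\end{document}
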